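\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\A{{\mathcal{A}}}
\def\T{{\mathcal{T}}}
\def\ran{{\mathrm{ran}}}
\def\rs{{\upharpoonright}}
\def\cat{{{}^\frown}}
\def\ov{{\,\triangleright\,}}

\begin{document}

\title[Commuting Borel functions]{Commuting Borel Functions and the Rigidity of Their Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider equivalence relations generated by commuting Borel functions. We show that two commuting functions can generate a relation which, whenever it is Borel reducible to an increasing union of Borel equivalence relations, is reducible to one of the terms. Such a relation cannot be built from smooth relations by any transfinite iteration of increasing unions. We also show that the inclusion order on Borel sets embeds into Borel reducibility among relations generated by two commuting functions, and that an increasing union of hypersmooth relations need not be hypersmooth. All of this follows from a rigidity theorem, which says that Borel homomorphisms out of certain relations on increasing sequences can be made uniform.
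\end{abstract}

\maketitle

\section{Introduction}

A Borel equivalence relation is {\em hypersmooth} if it is an increasing union of smooth Borel equivalence relations. For countable relations this is the same as being hyperfinite. Much work has been guided by the principle that commutativity forces hypersmoothness. Gao and Jackson \cite{GJ} proved it for actions of countable abelian groups. Ding and Gao \cite{DG} extended it to essentially countable relations induced by non-archimedean abelian Polish groups, and conjectured the same for all abelian Polish groups. The conjecture holds for locally compact groups \cite{Co} but fails in general \cite{Al}.

The other way to test the principle is to give up invertibility. Commuting Borel functions $g_1,\dots,g_r$ on a standard Borel space give an action of $\N^r$, and they {\em generate} the Borel equivalence relation
$$ yFy'\iff \exists c,c'\in\N^r\ \ c\cdot y=c'\cdot y'. $$
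This relation is hypersmooth if $r=1$ \cite{DJK}, if the functions are bounded-to-one \cite{SWY}, and for the shift on $2^{\N^2}$ \cite{Sch}. Very recently Wang \cite{Wa} and Bursics, Imolay-Kocsis, Lyons and Vidny\'anszky \cite{BILV} showed that it need not be hypersmooth when $r=2$. Call smooth relations {\em $0$-hypersmooth}. For $\xi>0$, call a relation {\em $\xi$-hypersmooth} if it is the union of an increasing sequence of relations each of which is $\eta$-hypersmooth for some $\eta<\xi$. In \cite{BILV} one finds, for each finite $d$, a relation generated by $d$ commuting functions which is not $(d-1)$-hypersmooth.

These results leave room for a repaired principle. Commuting functions might generate relations that are built from smooth ones in several steps, and that fall into few bireducibility types. In this paper we show that no such repair is possible, even for two functions.

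Let $X$ be the space of strictly increasing sequences $x=(x_n)_{n\geq1}$ of natural numbers. For a prime $p$ let
$$ f_p(x)=(x_{pn})_{n\geq 1}. $$
These continuous maps commute. Let $E(d)$ be the relation on $X$ generated by the $f_p$ for the first $d$ primes $p$. We write $\leq_B$ for Borel reducibility. Our first main theorem is the following.

\begin{theorem}\label{main1}
Let $F_0\subseteq F_1\subseteq\cdots$ be Borel equivalence relations. If $E(2)\leq_B\bigcup_nF_n$, then $E(2)\leq_B F_n$ for some $n$. In particular $E(2)$ is not Borel reducible to a $\xi$-hypersmooth relation for any countable ordinal $\xi$.
\end{theorem}

It does not help to add countable products, or the relations studied in \cite{DG}, to the list of building blocks.

\begin{theorem}\label{main2}
For $r\geq1$ let $\mathcal{C}_r$ be the smallest class of Borel equivalence relations that is closed under Borel reducibility, countable products and increasing unions, and contains
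\begin{enumerate}
\item[\rm (a)] all countable Borel equivalence relations;
\item[\rm (b)] all Borel orbit equivalence relations of non-archimedean abelian Polish groups;
\item[\rm (c)] all relations generated by $r$ commuting Borel functions.
\end{enumerate}
Then every Borel homomorphism from $E(r+1)$ to a member of $\mathcal{C}_r$ maps all increasing sequences from some infinite set into a single class. In particular $E(r+1)\notin\mathcal{C}_r$.
\end{theorem}

Up to Borel bireducibility, countable abelian groups induce only one nonsmooth relation, and single functions generate only two \cite{DJK,GJ,KL}. For two commuting functions the picture is entirely different.

\begin{theorem}\label{main3}
There is an assignment $A\mapsto E_A$, from Borel subsets of $2^\omega$ to relations generated by two commuting Borel functions, such that
$$A\subseteq B\iff E_A\leq_B E_B.$$
In particular, continuum many such relations are pairwise incomparable.
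\end{theorem}

The method also settles the hypersmooth version of the union problem.

\begin{theorem}\label{main4}
There is an increasing sequence of hypersmooth relations whose union is not hypersmooth.
\end{theorem}

All four theorems come from one rigidity phenomenon, which we state here for $E(d)$. A {\em filtration} of a Borel equivalence relation $F$ is an increasing sequence $(F_n)$ of reflexive symmetric Borel relations with union $F$, such that each $F_n\circ F_n$ is contained in some $F_{n'}$.

\begin{theorem}\label{main5}
Let $d\geq2$, let $(F_n)$ be a filtration of $F$, and let $\varphi$ be a Borel homomorphism from $E(d)$ to $F$. Then there are an infinite set $B\subseteq\omega$, a number $n$ and a Borel map $\psi$ such that
$$ \psi(x)\,F\,\varphi(x)\quad\mbox{and}\quad \psi(x)\,F_n\,\psi(f_p(x)) $$
for all $x\in X$ with values in $B$ and each of the first $d$ primes $p$.
\end{theorem}

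This is reminiscent of the passage from invariant to uniformly invariant functions in the study of Martin's conjecture \cite{SS}. When $F$ is itself generated by commuting functions it yields a superrigidity theorem: a nontrivial homomorphism intertwines the two actions along an injective linear map (Theorem~\ref{superrigid}).

Ramsey theory on increasing sequences was used against hypersmoothness by Vidny\'anszky \cite{Vi}. Our notion of largeness is Louveau's \cite{Lo}, and the analysis of the coordinates on which a function depends is in the spirit of Pr\"omel and Voigt \cite{PV}. The passage from ergodicity to Theorem~\ref{main3} follows Adams and Kechris \cite{AK}. The new ingredient is a fixed point theorem, proved by means of a transfinite derivative. Our functions are not countable-to-one, and we do not settle the corresponding problems for countable relations.

Section 2 contains background. Section 3 develops the derivative, and Section 4 proves the fixed point theorem. In Section 5 we deduce Theorems~\ref{main5}, \ref{main1} and \ref{main4}. Theorem~\ref{main2} is proved in Section 6 and Theorem~\ref{main3} in Section 7. Section 8 lists some open problems.

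\section{Background}

\subsection{Borel equivalence relations}
We use the following results.
\begin{itemize}
\item The relation generated by one Borel function is hypersmooth \cite{DJK}.
\item Every countable Borel equivalence relation is induced by a Borel action of a countable group \cite{FM}.
\item A Borel action of a Polish group $G$ is continuous for a suitable Polish topology with the same Borel sets. Its orbit equivalence relation is Borel if and only if the stabilizer map $y\mapsto G_y$ is Borel (\cite{BK}, Theorems 5.2.1 and 7.1.2).
\end{itemize}
By the last item, if $G$ induces a Borel orbit equivalence relation, then so does each open subgroup of $G$.

\subsection{Ultrafilter trees}
Fix a nonprincipal ultrafilter $U$ on $\omega$. The phrase {\em almost all $m$} refers to $U$. A {\em stem} is an element $s$ of $\omega^{<\omega}$, and $|s|$ is its length. For $x\in\omega^\omega$, let $s\ov x$ be the result of overwriting the first $|s|$ entries of $x$ with $s$.

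A {\em $U$-tree} is a nonempty tree $\T\subseteq\omega^{<\omega}$ such that for each $t\in\T$ we have $t\cat m\in\T$ for almost all $m$. A set $A\subseteq\omega^\omega$ is {\em conull} if it contains the set $[\T]$ of branches of some $U$-tree, and {\em null} if its complement is conull. We write {\em a.e.} accordingly. The conull sets form a proper filter, which is not countably complete. We say that $A$ is conull, or null, {\em over $s$} if $\{y: s\cat y\in A\}$ is.

We will use three simple facts tacitly.
\begin{itemize}
\item If $B_s\in U$ is given for every stem $s$, then a.e.\ $x$ satisfies $x(k)\in B_{x\rs k}$ for all $k$.
\item If $[\T]\subseteq A$, then $A$ is conull over every $s\in\T$.
\item ({\em Gluing}) If a.e.\ $x$ has an initial segment over which $A$ is conull, then $A$ is conull.
\end{itemize}
For gluing, follow a $U$-tree witnessing the hypothesis up to the first such segment, and then switch to a tree for that segment.

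The next lemma is essentially due to Louveau \cite{Lo}. We say that $x$ {\em meets} a set $W$ of stems if some initial segment of $x$ is in $W$.

\begin{lemma}\label{trees}
\begin{enumerate}
\item[\rm (i)] For any set $W$ of stems, either a.e.\ $x$ meets $W$, or some $U$-tree is disjoint from $W$.
\item[\rm (ii)] If each $A_n$ is conull over every node of one $U$-tree $\T$, then $\bigcap_nA_n$ is conull.
\item[\rm (iii)] Every Borel set is null or conull.
\item[\rm (iv)] If Borel sets $A_n$ cover a conull set, then for a.e.\ $x$ there is $n$ such that $A_n$ is conull over all but finitely many initial segments of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W^*\supseteq W$ be the set of stems over which $\{x: x\mbox{ meets }W\}$ is conull. If $s\notin W^*$, then $s\cat m\notin W^*$ for almost all $m$, by gluing. So either $\emptyset\in W^*$, or the stems with no initial segment in $W^*$ form a $U$-tree.

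(ii) For $s\in\T$ choose a $U$-tree $\T_s$ with $s\cat y\in A_{|s|}$ for all $y\in[\T_s]$. Consider the $t\in\T$ such that $u\in\T_s$ whenever $t=s\cat u$. They form a $U$-tree, since only finitely many conditions apply at each node. Its branches lie in $\bigcap_nA_n$.

(iii) Call a set {\em decided} if over every stem it is null or conull. The sets $\{x:x(k)=m\}$ are decided, and so are complements of decided sets. Let the $A_n$ be decided, and let $W$ be the set of stems over which some $A_n$ is conull. If a.e.\ $x$ meets $W$, then $\bigcup_nA_n$ is conull by gluing. Otherwise it is null by (i) and (ii). The same argument applies over every stem, so $\bigcup_nA_n$ is decided.

(iv) By the preceding argument a.e.\ $x$ meets $W$. If $A_n$ is conull over $s$, then it is conull over every node of a $U$-tree placed above $s$. Now glue.
\end{proof}

\subsection{Subsequence maps}
For a strictly increasing $\alpha:\omega\to\omega$ let $\hat\alpha(x)=x\circ\alpha$. For a stem $s$ let $\hat\alpha(s)=\langle s(\alpha(j)):\alpha(j)<|s|\rangle$. Then
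$$\hat\alpha(s\ov x)=\hat\alpha(s)\ov\hat\alpha(x).$$
We identify every linear order of type $\omega$ with $\omega$.

\begin{lemma}\label{subseq}
Let $\alpha$ and $\alpha_j$, $j\in\omega$, be strictly increasing.
\begin{enumerate}
\item[\rm (i)] A Borel set $A$ is conull if and only if $\hat\alpha^{-1}(A)$ is conull.
\item[\rm (ii)] If $\alpha_j(0)\to\infty$ and each $A_j$ is conull, then $\bigcap_j\hat\alpha_j^{-1}(A_j)$ is conull.
\item[\rm (iii)] Any set of the form $\bigcup_j\{x:\hat\alpha_j(x)=z_j\}$ is null.
\item[\rm (iv)] A conull set contains all strictly increasing sequences from some infinite set $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii) let $[\T_j]\subseteq A_j$. Each number is in the range of only finitely many $\alpha_j$, so $\{t:\forall j\ \hat\alpha_j(t)\in\T_j\}$ is a $U$-tree. The same argument gives the forward direction of (i), and the converse follows from Lemma~\ref{trees}(iii). In (iii) each term is null over every stem, so Lemma~\ref{trees}(ii) applies. For (iv), given a $U$-tree $\T$, choose $b_0<b_1<\cdots$ so that $t\cat b_n\in\T$ for each of the finitely many subsequences $t$ of $(b_0,\dots,b_{n-1})$.
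\end{proof}

By (i), a Borel set $A$ is conull over $s$ if and only if $s\ov x\in A$ for a.e.\ $x$.

A nonempty countable family $\A$ of strictly increasing maps $\omega\to\omega$ is {\em admissible} if
\begin{itemize}
\item $\alpha(0)>0$, and hence $\alpha(k)>k$ for all $k$, for each $\alpha\in\A$;
\item no infinite $A\subseteq\omega$ satisfies $\alpha[A]=^*A$ for all $\alpha\in\A$.
\end{itemize}
Here $=^*$ is equality modulo finite sets. An {\em $\alpha$-ray} is a set $\{\alpha^j(k):j\in\omega\}$. If $\alpha(0)>0$ and $\alpha[A]=^*A$, then $A$ is covered by finitely many $\alpha$-rays, since all but finitely many elements of $A$ are images of smaller ones.

Call strictly increasing maps $\alpha_1,\dots,\alpha_d$ {\em independent} if they commute and $\alpha^a(k)\neq\alpha^{a'}(k)$ for all $k$ and all distinct $a,a'\in\N^d$. Here $\alpha^a=\alpha_1^{a_1}\cdots\alpha_d^{a_d}$. For $d\geq2$ an independent family is admissible, because an $\alpha_1$-ray and an $\alpha_2$-ray share at most one point. The main example is multiplication by $d$ distinct primes on the positive integers, for which the maps $\hat\alpha_i$ are the $f_p$.

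\section{Dependence on coordinates and derivatives}

Let $H$ be a Borel map from $\omega^\omega$ to a standard Borel space. Put $H^s(x)=H(s\ov x)$, and write $H\approx G$ if $H=G$ a.e. Say that $H$ is {\em $k$-free} if $H\approx G$ for some Borel $G$ which does not depend on the first $k$ coordinates. Define
$$\nu(H)=\sup\{k: H\mbox{ is $k$-free}\}\leq\omega.$$
Thus $\nu(H)$ is the first coordinate on which $H$ really depends. We set $\alpha(\omega)=\omega$ for every strictly increasing $\alpha$.

\begin{lemma}\label{nu}
\begin{enumerate}
\item[\rm (i)] $H$ is $k$-free if and only if $H^t\approx H$ for some stem $t$ of length $k$. So $\nu(H)$ is unchanged if $H$ is followed by a Borel map that is injective on its range.
\item[\rm (ii)] $\nu(H^s)>|s|$ if and only if, for some $B\in U$, the maps $H^{s\cat m}$, $m\in B$, are pairwise $\approx$. For any such $B$ we have $H^{s\cat m}\approx H^s$ for all $m\in B$.
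\item[\rm (iii)] There is a $U$-tree $\T$ with $H^t\approx H$ for all $t\in\T$ of length at most $\nu(H)$.
\item[\rm (iv)] $\nu(H)=\omega$ if and only if $H$ is a.e.\ constant.
\item[\rm (v)] $\nu(H\circ\hat\alpha)=\alpha(\nu(H))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $H=G$ on $[\T]$ and $G$ ignores the first $k$ coordinates. For every $t\in\T$ of length $k$ we have $H^t\approx G^t=G\approx H$. The converse is clear.

(ii) Suppose $\nu(H^s)>|s|$. Apply the argument for (i) to $H^s$ with $k=|s|+1$, and fix $t\in\T$ of length $|s|$. For almost all $m$ we get $H^{s\cat m}=(H^s)^{t\cat m}\approx H^s$. Conversely, let $B$ be as stated, let $m_0\in B$, and put $G=H^{s\cat m_0}$. The set $\{y:H(s\cat y)=G(s\cat y)\}$ is conull over $\langle m\rangle$ for each $m\in B$. By gluing, $H^s\approx G$.

(iii) If $H^t\approx H$ and $|t|<\nu(H)$, then $H^{t\cat m}\approx H$ for almost all $m$, by (ii). Build $\T$ level by level.

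(iv) Suppose $\nu(H)=\omega$ and let $\T$ be as in (iii). If $D$ is Borel and $H^{-1}(D)$ is conull, then $H^{-1}(D)$ is conull over every $t\in\T$. Let $D$ range over a countable separating family closed under complements. By Lemma~\ref{trees}(ii),(iii), $H$ is constant on a conull set. The converse is trivial.

(v) If $H$ is $k$-free, then $H\circ\hat\alpha$ is $\alpha(k)$-free. Suppose $H\circ\hat\alpha$ is $(\alpha(k)+1)$-free. For some $t$ of length $\alpha(k)+1$ we have
$$H^{\hat\alpha(t)}\circ\hat\alpha=(H\circ\hat\alpha)^t\approx H\circ\hat\alpha.$$
So $H^{\hat\alpha(t)}\approx H$, and $H$ is $(k+1)$-free.
\end{proof}

Parts (i), (iv) and (v) have the following consequence:
\begin{equation}\label{const}
\parbox{0.8\textwidth}{if $\sigma(0)>0$ and $H\circ\hat\sigma\approx g\circ H$ for an injective Borel map $g$, then $H$ is a.e.\ constant.}\end{equation}

Now let $R$ be a set of stems. Its {\em future at $s$} is the map
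$$R[s](x)=\{k\geq|s|:(s\ov x)\rs k\in R\}.$$
For $|s|=|t|$, we have $R[s]\approx S[t]$ exactly when there is a $U$-tree $\T$ such that $s\cat u\in R\Leftrightarrow t\cat u\in S$ for all $u\in\T$. We then say that $(R,s)$ and $(S,t)$ {\em agree on $\T$}. The {\em derivative} of $R$ is
$$R'=\{s:\nu(R[s])=|s|\}.$$
It consists of the stems at which the next entry affects the future of $R$. If $t$ extends $s$, then $R[s]^t$ differs from $R[t]$ only by a constant subset of $|t|$. So Lemma~\ref{nu}(ii) gives this criterion:
\begin{equation}\label{crit}
\parbox{0.8\textwidth}{$s\notin R'$ if and only if the maps $R[s\cat m]$, $m\in B$, are pairwise $\approx$ for some $B\in U$. For any such $B$, $\nu(R[s\cat m])=\nu(R[s])$ for all $m\in B$.}
\end{equation}

Let $R^{(0)}=R$ and $R^{(\xi+1)}=(R^{(\xi)})'$. For a limit $\gamma$, let $R^{(\gamma)}$ be the set of stems which lie in $R^{(\xi)}$ for all sufficiently large $\xi<\gamma$. Finally, put
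$$\alpha^*R=\{s:|s|\in\ran(\alpha)\mbox{ and }\hat\alpha(s)\in R\}.$$

\begin{lemma}\label{deriv}
\begin{enumerate}
\item[\rm (i)] If $R^{(\xi)}[s]\approx S^{(\xi)}[t]$ and $|s|=|t|$, then $R^{(\zeta)}[s]\approx S^{(\zeta)}[t]$ for all $\zeta\geq\xi$.
\item[\rm (ii)] If $s\notin R^{(\xi+1)}$, there is $B\in U$ such that for every $\zeta\geq\xi$ the maps $R^{(\zeta)}[s\cat m]$, $m\in B$, are pairwise $\approx$. Moreover, $R^{(\zeta)}\subseteq R^{(\xi)}$ whenever $1\leq\xi\leq\zeta$.
\item[\rm (iii)] $R'[s]\approx\emptyset$ if and only if $R[s]$ is a.e.\ constant.
\item[\rm (iv)] $(\alpha^*R)[s](x)=\alpha\big[R[\hat\alpha(s)](\hat\alpha(x))\big]$, and $(\alpha^*R)^{(\xi)}=\alpha^*(R^{(\xi)})$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(R,s)$ and $(S,t)$ agree on $\T$, then $R[s\cat u]\approx S[t\cat u]$ for all $u\in\T$. Hence $(R',s)$ and $(S',t)$ agree on the same tree $\T$. Since the tree does not change, agreement also persists through limit stages.

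(ii) The first claim follows from (\ref{crit}) and (i). By (\ref{crit}) it implies that $s\notin R^{(\zeta)}$ for all $\zeta>\xi$. The least $\xi\geq1$ with $s\notin R^{(\xi)}$, if there is one, is a successor. This gives the second claim.

(iii) If $R[s]$ is a.e.\ constant, then so is $R[s\cat u]$ for all $u$ in some $U$-tree, and none of these stems is in $R'$. Otherwise $k=\nu(R[s])$ is finite. By Lemma~\ref{nu}(iii), for a.e.\ $x$ the stem $t=(s\ov x)\rs k$ satisfies $R[s]^t\approx R[s]$. Then $\nu(R[t])=k$, so $k\in R'[s](x)$.

(iv) The formula is immediate from the definitions. By Lemma~\ref{nu}(i),(v) it gives
$$\nu((\alpha^*R)[s])=\alpha\big(\nu(R[\hat\alpha(s)])\big).$$
The least element of $\ran(\alpha)$ which is at least $|s|$ is $\alpha(|\hat\alpha(s)|)$. So the displayed number equals $|s|$ exactly when $|s|\in\ran(\alpha)$ and $\hat\alpha(s)\in R'$. Thus $(\alpha^*R)'=\alpha^*(R')$, and the claim follows by induction on $\xi$.
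\end{proof}

\section{A fixed point theorem}

Fix an admissible family $\A$ and some $\sigma\in\A$. Let $Z$ be any set, with an injection $\alpha_*:Z\to Z$ for each $\alpha\in\A$. A map $T:\omega^{<\omega}\to Z$ is {\em almost equivariant} if for each $\alpha\in\A$ and a.e.\ $x$,
\begin{equation}\label{equiv}
T(s)=\alpha_*T(\hat\alpha(s))
\end{equation}
holds for all but finitely many initial segments $s$ of $x$. We say that $T$ {\em converges} along $x$ if $T(x\rs k)$ is eventually constant.

\begin{lemma}\label{easy}
Suppose $T$ is almost equivariant and converges along a.e.\ $x$. Then its limit is a.e.\ equal to a single point $z$, and $\alpha_*z=z$ for all $\alpha\in\A$.
\end{lemma}

\begin{proof}
Let $f(x)$ be the limit. It takes countably many values, each on a Borel set. For each $\alpha\in\A$ we have $f(x)=\alpha_*f(\hat\alpha(x))$ a.e. By Lemma~\ref{subseq}(ii), the Borel set $C$ of those $x$ with $f(x)=\sigma_*^jf(\hat\sigma^j(x))$ for all $j$ is conull. By Lemma~\ref{trees}(iv) there are $s$ and $z_0$ such that $\{x\in C:f(x)=z_0\}$ is conull over $s$.

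Let $n=|s|$. Since $\sigma^n(0)\geq n$, we have $\hat\sigma^n(s\ov x)=\hat\sigma^n(x)$. Hence $z_0=\sigma_*^nf(\hat\sigma^n(x))$ a.e. As $\sigma_*$ is injective, $f\circ\hat\sigma^n$ is a.e.\ constant, and therefore so is $f$. Its value is then fixed by each $\alpha_*$.
\end{proof}

The main point of the paper is that convergence is automatic.

\begin{theorem}\label{fixed}
If $T$ is almost equivariant, then there is $z\in Z$, fixed by all $\alpha_*$, such that $T$ converges to $z$ along a.e.\ $x$.
\end{theorem}

\begin{proof}
Let
$$R=\{s:T(s\cat m)\neq T(s)\mbox{ for almost all }m\}.$$
For a.e.\ $x$, we have $T(x\rs(k+1))=T(x\rs k)$ whenever $x\rs k\notin R$. So by Lemma~\ref{easy} it suffices to show that a.e.\ $x$ has only finitely many initial segments in $R$.

{\sl Step 1. The derivatives of $R$ are almost invariant.} For $\alpha\in\A$ let
$$G_\alpha=\{s:R[s]\approx(\alpha^*R)[s]\}.$$
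We claim that for a.e.\ $x$, all but finitely many initial segments of $x$ are in $G_\alpha$. Let $A_n$ be the closed set of $x$ such that (\ref{equiv}) holds for all initial segments of length at least $n$. By Lemma~\ref{trees}(iv) it is enough to show that $s\in G_\alpha$ whenever $|s|\geq n$ and $A_n$ is conull over $s$.

For such $s$ there is a $U$-tree $\T$ such that (\ref{equiv}) holds at each $t=s\cat u$ with $u\in\T$. It then also holds at $t\cat m$ for almost all $m$. If $|t|\notin\ran(\alpha)$, then $\hat\alpha(t\cat m)=\hat\alpha(t)$, so $t$ is in neither $R$ nor $\alpha^*R$. If $|t|\in\ran(\alpha)$, then $\hat\alpha(t\cat m)=\hat\alpha(t)\cat m$. As $\alpha_*$ is injective, $t\in R$ if and only if $\hat\alpha(t)\in R$. Thus $(R,s)$ and $(\alpha^*R,s)$ agree on $\T$, which proves the claim.

By Lemma~\ref{deriv}(i),(iv), for $s\in G_\alpha$ and every ordinal $\xi$,
\begin{equation}\label{inv}
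R^{(\xi)}[s](x)=\alpha\big[R^{(\xi)}[\hat\alpha(s)](\hat\alpha(x))\big]\quad\mbox{for a.e.\ }x.
\end{equation}

{\sl Step 2. The derivatives eventually vanish.} By Lemma~\ref{deriv}(ii) some $K=R^{(\xi)}$ satisfies $K'=K$. Then $L=\sigma^*K$ satisfies $L'=L$. Let
$$W=\{s:K[s]\approx L[s]\},$$
and note that $G_\sigma\subseteq W$.

Suppose $s\cat m\in W$ for almost all $m$. By (\ref{crit}), $s\in K'$ if and only if $s\in L'$. That is, $s\in K$ if and only if $s\in L$. By gluing, $s\in W$. So if $\emptyset\notin W$, the stems with no initial segment in $W$ would form a $U$-tree, contrary to Step 1.

Hence $K[\emptyset]\approx L[\emptyset]$. By Lemma~\ref{deriv}(iv) and (\ref{const}), $K[\emptyset]$ is a.e.\ constant. By Lemma~\ref{deriv}(iii), $K[\emptyset]=K'[\emptyset]\approx\emptyset$.

{\sl Step 3. The rank.} Let $\rho(s)$ be the least $\xi$ with $R^{(\xi)}[s]\approx\emptyset$, or $\infty$ if there is none. By Step 2, $\rho(\emptyset)$ is an ordinal. Also $\rho(s\cat m)\leq\rho(s)$ for almost all $m$. So $\rho$ converges along a.e.\ $x$. By (\ref{inv}), $\rho(s)=\rho(\hat\alpha(s))$ for $s\in G_\alpha$. Apply Lemma~\ref{easy} to $\rho$, with each $\alpha_*$ the identity. We get an ordinal $\gamma$ such that $\rho$ converges to $\gamma$ along a.e.\ $x$.

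If $\gamma=0$, then by gluing a.e.\ $x$ has only finitely many initial segments in $R$, and we are done. We rule out the two remaining cases.

{\sl Case 1. $\gamma=\xi+1$.} If $R^{(\xi)}[s]$ is a.e.\ constant, let $A(s)$ be its value, and let $T_1(s)$ be the $=^*$-class of $A(s)$. Otherwise let $T_1(s)$ be an extra symbol $*$. Let $\alpha_*$ fix $*$ and send the class of $A$ to the class of $\alpha[A]$. These maps are injective, and $T_1$ is almost equivariant by (\ref{inv}).

Suppose $\rho(s)=\gamma$. Then $A(s)$ is defined by Lemma~\ref{deriv}(iii), and it is nonempty because $\rho(s)>\xi$. Moreover $A(s\cat m)=A(s)\setminus\{|s|\}$ for almost all $m$. Thus for a.e.\ $x$ and all large $k$, the set $A(x\rs k)$ is a nonempty subset of $[k,\infty)$ and
$$A(x\rs(k+1))=A(x\rs k)\setminus\{k\}.$$
These sets must be infinite. So along a.e.\ $x$, the map $T_1$ converges to the class of an infinite set. By Lemma~\ref{easy} this class is fixed by all $\alpha_*$, contradicting admissibility.

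{\sl Case 2. $\gamma$ is a limit.} Define $n_s:\gamma\to\omega+1$ by
$$n_s(\xi)=\nu(R^{(\xi)}[s]).$$
Let $T_2(s)$ be the class of $n_s$ modulo agreement on a final segment of $\gamma$. Let $\alpha_*$ act on such classes by composition with $\alpha$. These maps are injective, and $T_2$ is almost equivariant by (\ref{inv}) and Lemma~\ref{nu}(i),(v).

Suppose $\rho(s)=\gamma$. For $\xi<\gamma$ we have $R^{(\xi+1)}[s]\not\approx\emptyset$, so $n_s(\xi)$ is finite by Lemmas~\ref{deriv}(iii) and \ref{nu}(iv). Hence $T_2(s)$ is not fixed by $\sigma_*$. On the other hand $s\notin R^{(\gamma)}$, so $s\notin R^{(\xi_0+1)}$ for some $\xi_0<\gamma$. By Lemma~\ref{deriv}(ii) and (\ref{crit}) there is a single $B\in U$ such that
$$n_{s\cat m}(\xi)=n_s(\xi)\quad\mbox{for all $m\in B$ and $\xi_0\leq\xi<\gamma$.}$$
Thus $T_2(s\cat m)=T_2(s)$ for almost all $m$. So along a.e.\ $x$, the map $T_2$ converges to a point not fixed by $\sigma_*$. This contradicts Lemma~\ref{easy}.
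\end{proof}

\section{Uniform homomorphisms and increasing unions}

We keep $\A$ and $\sigma$ as above. A {\em domain} is a conull Borel set $D\subseteq\omega^\omega$ closed under all $\hat\alpha$, $\alpha\in\A$. The strictly increasing sequences form a domain. If $\A$ is finite, then every conull Borel set contains a domain. To see this, apply Lemma~\ref{subseq}(ii) to all compositions of members of $\A$.

Let $F$ be a Borel equivalence relation on a standard Borel space $Y$. A Borel map $\varphi:\omega^\omega\to Y$ is a {\em homomorphism on $D$} to $F$ if $\varphi(x)\,F\,\varphi(\hat\alpha(x))$ for all $x\in D$ and $\alpha\in\A$. Maps given only on $D$ are extended to $\omega^\omega$ in any Borel way.

\begin{theorem}\label{uniform}
Let $\varphi$ be a homomorphism on a domain $D$ to $F$, and let $(F_n)$ be a filtration of $F$. There are arbitrarily long stems $s$ such that
\begin{enumerate}
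\item[\rm (i)] $D$ is conull over $s$, and $\varphi^s(x)\,F\,\varphi(x)$ a.e.;
\item[\rm (ii)] for each $\alpha\in\A$ there is $n$ with $\varphi^s(x)\,F_n\,\varphi^s(\hat\alpha(x))$ a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
For Borel maps $H,G:\omega^\omega\to Y$, write $H\sim G$ if there is $n$ with $H(x)\,F_n\,G(x)$ a.e. This is an equivalence relation. Let $Z$ be the set of its classes, and put $\alpha_*[H]=[H\circ\hat\alpha]$. By Lemma~\ref{subseq}(i), $\alpha_*$ is well defined and injective. Let $T(s)=[\varphi^s]$.

Fix $\alpha\in\A$. The Borel sets $A_n=\{x:\varphi(x)\,F_n\,\varphi(\hat\alpha(x))\}$ cover $D$. If $A_n$ is conull over $s$, then
$$\varphi^s(x)\,F_n\,\varphi^{\hat\alpha(s)}(\hat\alpha(x))\quad\mbox{a.e.},$$
and so (\ref{equiv}) holds at $s$. By Lemma~\ref{trees}(iv), $T$ is almost equivariant.

By Theorem~\ref{fixed}, for a.e.\ $x$ every long initial segment $s$ of $x$ has $T(s)$ fixed by all $\alpha_*$. This is (ii). We may choose $x$ so that $D$ is conull over all its initial segments. Then for a.e.\ $y$, both $y$ and $s\ov y$ are in $D$, and they have the same image under $\hat\sigma^{|s|}$. This gives (i).
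\end{proof}

Theorem~\ref{main5} follows by taking $\psi=\varphi^s$ and applying Lemma~\ref{subseq}(iv), since the family of $d$ primes is finite.

Call $F$ {\em negligible for $\A$} if every homomorphism on a domain to $F$ maps a conull set into one $F$-class.

\begin{proposition}\label{negligible}
\begin{enumerate}
\item[\rm (i)] Hypersmooth relations and countable Borel equivalence relations are negligible.
\item[\rm (ii)] The negligible relations are closed under Borel reducibility and countable products.
\item[\rm (iii)] If $\A$ is finite, they are also closed under increasing unions.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$ be a homomorphism on a domain $D$ to $F$.

(i) Suppose $F$ is an increasing union of smooth relations $F_n$, and let $h_n$ be a Borel reduction of $F_n$ to equality. Theorem~\ref{uniform} gives $s$ and $n$ with $h_n\circ\varphi^s\circ\hat\sigma\approx h_n\circ\varphi^s$. By (\ref{const}), $h_n\circ\varphi^s$ is a.e.\ constant. So $\varphi$ maps a conull set into one class.

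Next suppose $F$ is induced by a countable group. Write the group as an increasing union of finite symmetric sets $K_n$ containing the identity, and let $F_n=\{(y,gy):g\in K_n\}$. Apply Theorem~\ref{uniform}. A finite union of null sets is null, so there is a single $g$ with $\varphi^s\circ\hat\sigma\approx g\circ\varphi^s$. By (\ref{const}), $\varphi^s$ is a.e.\ constant.

(ii) Closure under reducibility is clear. For a product, write $\varphi=(\varphi_i)$, and let $C_i\subseteq D$ be the conull preimage in $D$ of a class under $\varphi_i$. Fix a $U$-tree $\T$ with $[\T]\subseteq D$, and let $s\in\T$. For a.e.\ $x$ we have $s\ov x\in D$ and $\hat\sigma^{|s|}(s\ov x)=\hat\sigma^{|s|}(x)\in C_i$, and hence $s\ov x\in C_i$. So $C_i$ is conull over $s$. By Lemma~\ref{trees}(ii), $\bigcap_iC_i$ is conull.

(iii) Let $F=\bigcup_nF_n$ be an increasing union of negligible relations. Since $\A$ is finite, one $n$ works for all $\alpha$ in Theorem~\ref{uniform}(ii). So $\varphi^s$ is a homomorphism to $F_n$ on some domain. It maps a conull set into one $F_n$-class, and hence $\varphi$ maps a conull set into one $F$-class.
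\end{proof}

The classes of $E(d)$ are null by Lemma~\ref{subseq}(iii). So for $d\geq2$ the identity map shows that $E(d)$ is not negligible for the family of $d$ primes. In particular it is not smooth.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\varphi$ reduce $E(2)$ to $F=\bigcup_nF_n$. Take $B$, $n$ and $\psi$ as in Theorem~\ref{main5}, and let $b$ enumerate $B$ in increasing order. The map $x\mapsto b\circ x$ is injective and commutes with $f_2$ and $f_3$.

If $x\,E(2)\,y$, then $\psi(b\circ x)\,F_n\,\psi(b\circ y)$, since $F_n$ is an equivalence relation. Conversely, if $\psi(b\circ x)\,F_n\,\psi(b\circ y)$, then $\varphi(b\circ x)\,F\,\varphi(b\circ y)$, and so $x\,E(2)\,y$. Thus $E(2)\leq_BF_n$. The last assertion follows by induction on $\xi$, because $E(2)$ is not smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Let
$$P=\{p\in\Q:p\geq0\mbox{ and }2^{\lfloor p\rfloor}p\in\Z\},$$
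a set of order type $\omega$. For $n\in\omega$ define $\sigma_n:P\to P$ by
$$\sigma_n(p)=p+2^{-\min(n,\lfloor p\rfloor)}.$$
On $[0,n+1)$ this is the successor map of $P$, and on $[n,\infty)$ it is translation by $2^{-n}$. So it is strictly increasing and has no fixed point.

Let $F_n$ be the relation on $\omega^P$ generated by $\hat\sigma_n$. It is hypersmooth by \cite{DJK}. The maps $\sigma_n$ and $\sigma_{n+1}^2$ differ at only finitely many points. Hence $\hat\sigma_n(x)$ and $\hat\sigma_{n+1}^2(x)$ have the same image under a high power of $\hat\sigma_{n+1}$. Therefore $F_n\subseteq F_{n+1}$.

The family $\A=\{\sigma_n:n\in\omega\}$ is admissible. Indeed, suppose $A$ is infinite and $\sigma_n[A]=^*A$ for all $n$. Then $A$ is covered by finitely many $\sigma_0$-rays, so it meets only finitely many cosets of $\Z$. But for each $n$, all large $p\in A$ satisfy $p+2^{-n}\in A$, so $A$ meets at least $2^n$ cosets. This is a contradiction.

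The identity map is a homomorphism to $\bigcup_nF_n$, whose classes are null by Lemma~\ref{subseq}(iii). By Proposition~\ref{negligible}(i), $\bigcup_nF_n$ is not hypersmooth.
\end{proof}

\section{Homomorphisms to abelian group and monoid actions}

We first treat the orbit equivalence relations considered in \cite{DG}.

\begin{proposition}\label{groups}
Let $\A$ be finite and admissible. Every Borel orbit equivalence relation $F$ of a non-archimedean abelian Polish group $G$ is negligible for $\A$.
\end{proposition}

\begin{proof}
We may assume that $G$ acts continuously on a Polish space $Y$. Let $G=V_0\supseteq V_1\supseteq\cdots$ be open subgroups forming a neighborhood base at the identity. Let $H_0$ be a homomorphism on a domain $D_0$ to $F$. We construct Borel maps $H_k$, domains $D_k$ and elements $g_k\in G$ such that
\begin{enumerate}
\item[(a)] $H_k$ does not depend on the first $k$ coordinates;
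\item[(b)] $H_k$ is a homomorphism on $D_k$ to $F$, and $H_k(\hat\sigma(x))\in g_kV_kH_k(x)$ for all $x\in D_k$;
\item[(c)] $H_{k+1}(x)\in V_kH_k(x)$ a.e.
\end{enumerate}
For $k=0$ let $g_0$ be the identity. Suppose $H_k$ is given. Choose increasing finite symmetric sets $K_n\subseteq G$, containing the identity, with $\bigcup_nK_nV_{k+1}=G$. The relations $\{(y,y'):y'\in K_nV_{k+1}y\}$ are Borel and form a filtration of $F$. Theorem~\ref{uniform} gives a stem $s$ with $|s|>k$, and we put $H_{k+1}=H_k^s$.

Since $K_n$ is finite, there is $g_{k+1}$ for which the conditions in (b) hold a.e. They then hold on some domain $D_{k+1}$. For (c), let $j=|s|$. For a.e.\ $x$, both $x$ and $s\ov x$ are in $D_k$. So both $H_k(x)$ and $H_k(s\ov x)$ lie in the $V_k$-orbit $g_k^{-j}V_kH_k(\hat\sigma^j(x))$. This completes the construction.

The map $x\mapsto\overline{V_kH_k(x)}$ is Borel into the Effros space of closed subsets of $Y$. By (b) and (\ref{const}) it has a constant value $C_k$ a.e. Let $A_k$ be the conull set on which it equals $C_k$ and (c) holds. Membership in $A_k$ does not depend on the first $k$ coordinates. By Lemma~\ref{subseq}(ii), $\bigcap_kA_k$ is conull.

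For $x$ in this intersection write $H_{k+1}(x)=h_kH_k(x)$ with $h_k\in V_k$. The product of the $h_k$ converges to some $h\in G$. The point $y=hH_0(x)$ lies in $V_kH_k(x)$ for every $k$. By continuity of the action,
$$\{y\}=\bigcap_k\overline{V_ky}=\bigcap_kC_k.$$
So $y$ does not depend on $x$, and $H_0$ maps a conull set into the orbit of $y$.
\end{proof}

Next comes the superrigidity theorem. For $a\in\N^d$ we write $\hat\alpha^a$ for the subsequence map of $\alpha^a$. An element of $\N^r$ is {\em large} if all of its coordinates are.

\begin{theorem}\label{superrigid}
Let $\A=\{\alpha_1,\dots,\alpha_d\}$ be independent, with $d\geq2$. Let $F$ be generated by a Borel action of $\N^r$, and let $\varphi$ be a homomorphism on a domain to $F$ which maps no conull set into one class. Then there are a Borel map $\psi$ with $\psi(x)\,F\,\varphi(x)$ a.e., and an injective linear map $v:\Z^d\to\Z^r$, such that for every $a\in\N^d$ and all sufficiently large $c\in\N^r$,
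\begin{equation}\label{linear}
c\cdot\psi(\hat\alpha^a(x))=(c+v(a))\cdot\psi(x)\quad\mbox{for a.e.\ }x.
\end{equation}
\end{theorem}

\begin{proof}
Let $y\,F_n\,y'$ mean that $c\cdot y=c'\cdot y'$ for some $c,c'\in\{0,\dots,n\}^r$. Since $F_n\circ F_n\subseteq F_{2n}$, this is a filtration of $F$. Let $\psi=\varphi^s$ be given by Theorem~\ref{uniform}. A finite union of null sets is null, so for each $i$ there are $c_i,c_i'\in\N^r$ with
$$c_i\cdot\psi(x)=c_i'\cdot\psi(\hat\alpha_i(x))\quad\mbox{a.e.}$$
Define $v$ on the standard basis by $v(e_i)=c_i-c_i'$. Then (\ref{linear}) holds for $a=e_i$ and all $c\geq c_i'$. The general case follows by induction on $a_1+\dots+a_d$, using Lemma~\ref{subseq}(i).

Suppose $v$ is not injective. Then $v(a)=v(a')$ for some distinct $a,a'\in\N^d$. For large $c$ the map $H(x)=c\cdot\psi(x)$ satisfies $H\circ\hat\alpha^a\approx H\circ\hat\alpha^{a'}$. By Lemma~\ref{nu}(v), $\alpha^a(\nu(H))=\alpha^{a'}(\nu(H))$. Independence forces $\nu(H)=\omega$. So $H$ is a.e.\ constant, and $\varphi$ maps a conull set into one class, a contradiction.
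\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\A$ consist of the multiplications by the first $r+1$ primes. There is no injective linear map $\Z^{r+1}\to\Z^r$. So by Theorem~\ref{superrigid} the relations in (c) are negligible for $\A$. By Propositions~\ref{negligible} and \ref{groups}, every member of $\mathcal{C}_r$ is negligible. Lemma~\ref{subseq}(iv) now gives the first assertion. The second holds because $E(r+1)$ is not negligible.
\end{proof}

\section{Incomparable relations}

For an irrational $\theta>0$ let $\lambda_\theta(i,j)=i+\theta j$. Order $\N^2$ by the values of $\lambda_\theta$. This order has type $\omega$, and the translations by $(1,0)$ and $(0,1)$ form an independent family $\A_\theta$ for it. Let $X_\theta$ be the domain of all $x:\N^2\to\omega$ which are strictly increasing for this order. Let $E_\theta$ be the relation on $X_\theta$ generated by the two shifts. Its classes are null.

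\begin{proposition}\label{slope}
Suppose that some homomorphism on a domain for $\A_\theta$ to $E_\eta$ maps no conull set into one class. Then $\theta\in\Q(\eta)$.
\end{proposition}

\begin{proof}
Let $\psi$ and $v$ be as in Theorem~\ref{superrigid}, with $\psi$ taking values in $X_\eta$. We claim that no $w\in\Z^2$ satisfies
$$\lambda_\theta(w)>0>\lambda_\eta(v(w)).$$
Suppose $w$ does, and write $w=a'-a$ with $a,a'\in\N^2$. Fix a large $c$ and let $L(x)=\psi(x)(c)\in\omega$. By (\ref{linear}), for all $x$ in a conull set $C$,
$$L(\hat\alpha^{a'}(x))=\psi(x)(c+v(a'))<\psi(x)(c+v(a))=L(\hat\alpha^a(x)).$$

Let $\Omega=\bigcup_{k\geq0}(kw+\N^2)$. Since $\lambda_\theta(w)>0$, the function $\lambda_\theta$ orders $\Omega$ in type $\omega$. The maps $\beta_k:\N^2\to\Omega$ given by $\beta_k(b)=kw+b$ are strictly increasing, and their least values tend to infinity. By Lemma~\ref{subseq}(ii) there is $z:\Omega\to\omega$ such that $x_k=z\circ\beta_k\in C$ for all $k$. Now $\hat\alpha^{a'}(x_k)=\hat\alpha^a(x_{k+1})$. So the natural numbers $L(\hat\alpha^a(x_k))$ are strictly decreasing in $k$. This contradiction proves the claim.

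Regard $\lambda_\theta$ and $\lambda_\eta\circ v$ as linear forms on $\mathbb{R}^2$. The second is nonzero, because $v$ is injective and $\eta$ is irrational. If they were not proportional, the open cone on which the first is positive and the second is negative would contain an integer point. Hence they are proportional, and
$$\theta=\frac{\lambda_\eta(v(e_2))}{\lambda_\eta(v(e_1))}\in\Q(\eta).$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Mycielski's theorem (\cite{Ke}, Theorem 19.1) there is a Cantor set $\Theta\subseteq(1,2)$ which is algebraically independent over $\Q$. Identify $\Theta$ with $2^\omega$. For a Borel set $A\subseteq\Theta$ let
$$X_A=\{(\theta,x):\theta\in A,\ x\in X_\theta\}.$$
This is a Borel subset of $\Theta\times\omega^{\N^2}$. Let $E_A$ be generated by the two shifts acting on the second coordinate. If $A\subseteq B$, then the inclusion map reduces $E_A$ to $E_B$.

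Conversely, let $\varphi$ reduce $E_A$ to $E_B$, and let $\theta\in A$. The first coordinate of $x\mapsto\varphi(\theta,x)$ is a homomorphism on $X_\theta$ to equality. So it has a constant value $\eta\in B$ on a conull set, and the set where it equals $\eta$ is a domain. On this domain the second coordinate reduces $E_\theta$ to $E_\eta$. Since $E_\theta$-classes are null, it maps no conull set into one class. By Proposition~\ref{slope}, $\theta\in\Q(\eta)$. Algebraic independence gives $\theta=\eta\in B$.
\end{proof}

\section{Remarks and open problems}

Our examples can be realized on compact spaces. The positive integers split into infinitely many copies of the monoid generated by $2$ and $3$. So the maps $(x_n)\mapsto(x_{2n})$ and $(x_n)\mapsto(x_{3n})$ on binary sequences are Borel conjugate to the same maps on sequences of natural numbers. By Theorem~\ref{main1}, these two continuous maps of Cantor space generate a relation which is not $\xi$-hypersmooth for any $\xi$.

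Admissibility is exactly what the method requires. Suppose an infinite set $A$ satisfies $\alpha[A]=^*A$ for all $\alpha\in\A$. Then on increasing sequences, $x\mapsto\{x(k):k\in A\}$ is a homomorphism to $=^*$ which maps no conull set into one class. For a single map $\alpha$, any ray is such a set. This is why one function behaves so differently from two.

Our proofs depend on the fact that the maps erase infinitely many coordinates. They say nothing about the union problem for hyperfinite relations, or about the following question, on which see \cite{GHZ,SWY}.

\begin{question}
Do finitely many commuting countable-to-one Borel functions always generate a hyperfinite relation?
\end{question}

Theorem~\ref{main4} gives a relation which is $2$-hypersmooth but not hypersmooth, while Theorem~\ref{main1} gives one outside the whole hierarchy. We do not know what happens in between.

\begin{question}
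Is there, for every countable $\xi$, a $(\xi+1)$-hypersmooth relation which is not $\xi$-hypersmooth?
\end{question}

Finally, Proposition~\ref{slope} gives only a necessary condition for reducibility.

\begin{question}
Is $E_\theta\leq_BE_\eta$ equivalent to one of $\theta/\eta$ and $\theta\eta$ being rational?
\end{question}

\end{document}
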